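\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\nrm}[1]{\Vert #1\Vert}

\title{A short proof of gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oh and Pasqualotto proved that the Burgers equation, perturbed by dispersion and dissipation of order less than $\frac{2k}{2k+1}$, has solutions whose gradient blows up while their $\calC^{1/(2k+1)}$ norm stays bounded. This behavior is stable in $H^5$ for $k=1$, and has codimension $2k-2$ in $H^{2k+3}$ in general. We give a short proof of their theorem, including the endpoint H\"older bound and the blow-up rates. It needs no modulation equations, weighted norms or kernel estimates. We compare the characteristics with straight lines in a shrinking interval, and close a single bootstrap assumption with unweighted energy inequalities. The H\"older bound then follows by tracing two characteristics backwards. The proof applies to general initial profiles and to symbols without any smoothness.
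\end{abstract}

\section{Introduction}

This article concerns the formation of singularities for
\begin{equation}\label{eq:main}
 \p_t u+u\p_x u+Lu=0,\qquad u=u(t,x)\in\R,\quad x\in\R,
\end{equation}
where $L$ is a Fourier multiplier of order $\alpha<1$. The main examples are the \emph{fractional KdV equation} ($L=|D|^{\alpha-1}\p_x$), the \emph{Whitham equation} ($L=\sqrt{\tanh D/D}\,\p_x$, of order $\frac12$) and the \emph{fractal Burgers equation} ($L=|D|^{\alpha}$).

Oh--Pasqualotto \cite{OP} showed that bounded solutions with unbounded gradient exist for every $\alpha<1$. They started from the following observation. If the initial slope has a minimum of order $2k$, then the solution of the Burgers equation concentrates at the length scale $(T-t)^{b}$, where $b=\frac{2k+1}{2k}$. At that scale $L$ has size $(T-t)^{-b\alpha}$, which is integrable in time exactly when $\alpha<\frac{2k}{2k+1}$. They turned this into a proof by a modulated stability analysis of the self-similar Burgers profiles. Our purpose is to reach the same conclusions by a much more direct route.

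\subsection{First statement of the main result and discussion}

We assume only that the symbol $\ell$ of $L$ is measurable and satisfies
\begin{equation}\label{eq:symbol}
 \ell(-\xi)=\overline{\ell(\xi)},\qquad \operatorname{Re}\ell(\xi)\ge0,\qquad |\ell(\xi)|\le C_L(1+|\xi|)^{\alpha}.
\end{equation}
This includes the operators $\Gamma(D)\p_x+\Upsilon(D)$ of \cite{OP}, with $\alpha$ the larger of the orders of dispersion and dissipation.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{OP}}]\label{thm:simple}
Let $k\ge1$ be an integer and assume \eqref{eq:symbol} with $\alpha<\frac{2k}{2k+1}$. There are data in $C_c^\infty(\R)$ whose solutions to \eqref{eq:main} have a finite lifespan $T$, are bounded in $\calC^{\frac1{2k+1}}$ on $[0,T)$, and tend to infinity in $\calC^\sigma$ as $t\to T$ for every $\sigma>\frac1{2k+1}$. If $k=1$, the data with this behavior contain a nonempty open subset of $H^5$. If $k\ge2$, they contain a graph over a nonempty open subset of a closed subspace of codimension $2k-2$ in $H^{2k+3}$.
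\end{theorem}

As in \cite{OP}, no regularity of the graph is asserted. The quantitative version is Theorem~\ref{thm:main}. It contains the precise result \cite[Theorem 3.1]{OP}, for the very data used there (Lemma~\ref{lem:OPdata}).

\begin{remark}
The weighted estimates in \cite{OP} also bound the gradient away from the singular point. That by-product is not part of either theorem of \cite{OP}, and we do not reprove it.
\end{remark}

\subsection{Prior works}

We list the results closest to ours and the ideas that we borrow.

\begin{itemize}
\item \textbf{Wave breaking by characteristics.} The use of the Riccati equation for the slope goes back to Seliger \cite{Sel} and Constantin--Escher \cite{CE}. Hur--Tao \cite{HT} and Hur \cite{Hur} proved breaking for fractional KdV, reaching $\alpha<\frac23$ and the Whitham equation. Saut--Wang \cite{SW} and recently Botelho--Nguyen--Roy \cite{BNR} gave simple proofs that combine characteristics with unweighted energy estimates, as we do. These cover $\alpha<\frac35$ and do not identify the H\"older exponent. For the fractal Burgers equation, see \cite{ADV,DDL,KNS}.

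\item \textbf{Self-similar constructions.} The modulation method of Buckmaster--Shkoller--Vicol \cite{BSV} was applied to the Burgers--Hilbert equation by Yang \cite{Y1,Y2} and to the fractal Burgers equation of order less than $\frac23$ in \cite{CMP}; see \cite{KKS} for a recent development. Unstable Burgers profiles are used in \cite{CGM,BI}. To our knowledge, \cite{OP} is the only earlier proof of Theorem~\ref{thm:simple} in its full range. Besides the observation above, we take two things from that paper. One is the passage from $\dot H^2$ to $\dot H^{2k+3}$ by damping and interpolation. The other is the selection of data by a topological argument of Wa\.zewski type, as in \cite{CMM}. Counting the blow-up time and place among the shooting parameters is an idea of Merle--Zaag \cite{MZ}.

\item \textbf{Lagrangian constructions.} Neal--Shkoller--Vicol \cite{NSV} constructed $\calC^{1/(2k+1)}$ cusps for the one-dimensional Euler equations without self-similar profiles, by imposing $2k$ vanishing conditions on the derivatives of the flow map. We adopt this point of view and a similar class of data. Their solutions stay smooth in Lagrangian coordinates up to the blow-up time. We have no such estimate for the nonlocal equation \eqref{eq:main}, and we estimate derivatives of the flow only in a shrinking region.
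\end{itemize}

\subsection{Strategy of the proof}

One fixed rescaling makes $L$ small and puts the intended blow-up time at $1$. Let $\tau$ be the time that remains.

\begin{enumerate}
\item \emph{The core.} The acceleration of a characteristic is $-Lu$. Assuming a bound on it, we integrate twice and find that the flow is close to the Burgers flow on an interval of length $O(\tau^b)$, which we call the core. Outside the core we need only the one-sided bound $\p_xu\ge-\frac1{4\tau}$, which the Riccati equation preserves.

\item \emph{Energy.} These two facts give the sharp growth rates in $\dot H^1$, $\dot H^2$ and $\dot H^{2k+3}$. We may assume $\alpha>\frac12$. Then the Cauchy--Schwarz inequality in frequency gives scale-invariant bounds for the derivatives of $Lu$, which closes the bootstrap, and also for $Lu$ itself.

\item \emph{Shooting.} Step 1 requires $2k$ Taylor coefficients of the flow to stay small. We arrange this by choosing the blow-up time, the characteristic that breaks, and $2k-2$ coefficients in the data.

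\item \emph{H\"older regularity.} Two points at distance $h$ are traced back to the time when $\tau^b=h$. The one-sided bound shows that their distance was then $O(h)$, so their velocities differed by $O(h^{1/(2k+1)})$. The bound on $Lu$ shows that the velocities have changed by no more than that since. This replaces the weighted $L^2$ theory of \cite{OP}.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:main} states the precise theorem and derives it from a bootstrap lemma and a shooting lemma. These are proved in Sections~\ref{sec:est} and~\ref{sec:shoot}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Since \eqref{eq:symbol} persists when $\alpha$ increases, we assume that $\frac12<\alpha<\frac{2k}{2k+1}$. We set
\[
 m=2k+1,\quad n=2k+3,\quad \theta=\frac1m,\quad b=\frac m{2k},\quad \mu=1-b\alpha>0,\quad \gamma=\frac\mu4 .
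\]
Then $b\theta=b-1$, $1-\theta=1/b$ and $b\le\frac32$. We write $\nrm{\cdot}_p$ for the $L^p(\R)$ norm, $[h]_\sigma=\sup_{x\ne x'}|h(x)-h(x')|/|x-x'|^\sigma$, and $\nrm h_{\calC^\sigma}=\nrm h_\infty+[h]_\sigma$.

Fix a smooth function $\bar\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-8,8]$, and let $\varphi_j(y)=\bar\chi(y)y^j/j!$. The constants in $C$, $O(\cdot)$, $\lesssim$ and $\simeq$ depend only on $k$, $\alpha$, $C_L$, $\bar\chi$ and the number $M$ introduced below.

\subsection{Local theory and energy inequalities}

We use the classical local well-posedness theory \cite{Kato}; see \cite{IT} for an exposition. The operator $L$ does not affect it, because $L$ is accretive, maps $H^1$ to $L^2$ and commutes with Fourier multipliers. The statement is as follows. Each $u_0\in H^n$ has a unique maximal solution $u\in C([0,T_{\max});H^n)\cap C^1([0,T_{\max});H^{n-1})$. If $T_{\max}<\infty$, then $\nrm{u(t)}_{H^n}$ is unbounded. Higher Sobolev regularity persists. For $t_1<T_{\max}$, the solution map is defined near $u_0$ and is continuous into $C([0,t_1];H^n)$.

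Since $\operatorname{Re}\ell\ge0$, the norm $\nrm{u(t)}_2$ is nonincreasing. Moreover, with $c_1=1$, $c_2=5$ and $\vartheta=\frac{n-5/2}{n-2}<1$,
\begin{align}
 \frac{\mathrm d}{\mathrm dt}\nrm{\p_x^ju}_2^2&\le-c_j\int u_x(\p_x^ju)^2\ud x\qquad(j=1,2),\label{eq:en-low}\\
 \frac{\mathrm d}{\mathrm dt}\nrm{\p_x^nu}_2^2&\le-(2n+1)\int u_x(\p_x^nu)^2\ud x+C\nrm{u_{xx}}_2^{2-\vartheta}\nrm{\p_x^nu}_2^{1+\vartheta}.\label{eq:en-top}
\end{align}
To see this, differentiate the equation, integrate by parts and discard the term with $L$. At order $n$, the remaining Leibniz terms are $\p_x^iu\,\p_x^{n+1-i}u$ with $2\le i\le n-1$. Interpolate $\nrm{\p_x^iu}_\infty$ and $\nrm{\p_x^{n+1-i}u}_2$ between $\nrm{u_{xx}}_2$ and $\nrm{\p_x^nu}_2$. The exponents of $\nrm{\p_x^nu}_2$ are $\frac{i-3/2}{n-2}$ and $\frac{n-1-i}{n-2}$, whose sum is $\vartheta$. For data that are only in $H^n$, \eqref{eq:en-top} holds in integrated form by approximation. It therefore holds for the upper Dini derivative, which suffices below.

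\subsection{A lemma on Fourier multipliers}

For $\lambda>0$, put $N_\lambda(h)=\lambda^{-\frac12}\nrm{h'}_2+\lambda^{n-\frac32}\nrm{h^{(n)}}_2$.

\begin{lemma}\label{lem:fourier}
If $h\in H^n$ and $\frac12<r<n-\frac12$, then $\int|\xi|^r|\hat h(\xi)|\ud\xi\le C_r\lambda^{1-r}N_\lambda(h)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the region $|\xi|\le1/\lambda$ contributes at most $C_r\lambda^{\frac12-r}\nrm{h'}_2$, and its complement at most $C_r\lambda^{n-r-\frac12}\nrm{h^{(n)}}_2$.
\end{proof}

\section{Precise formulation of the main theorem and reduction to two lemmas}\label{sec:main}

\subsection{Initial data and the main theorem}

\begin{definition}
Let $M\ge1$. A function $f\in H^n$ is \emph{$M$-admissible} if $\nrm{f'}_{H^{n-1}}\le M$ and
\begin{equation}\label{eq:adm}
 \min\{y^{2k}/M,\ 4/5\}\le1+f'(y)\le My^{2k}\qquad\text{for all }y\in\R .
\end{equation}
\end{definition}

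Such an $f$ satisfies
\begin{equation}\label{eq:jet}
 \nrm{f'}_{C^{2k+1}}\lesssim1,\qquad f'(0)=-1,\qquad f''(0)=\dots=f^{(2k)}(0)=0,\qquad f^{(m)}(0)\ge 1/M .
\end{equation}
For $0<\tau_0\le1$ and $x_0\in\R$, let
\[
 (Sh)(x)=\tau_0^{b-1}h\big(\tau_0^{-b}(x-x_0)\big).
\]
The map $S$ increases neither the $L^2$ norm nor the $\calC^\theta$ norm. For $w=(w_2,\dots,w_{2k-1})\in\R^{2k-2}$ we write $g_w=g+\sum_jw_j\varphi_j$. When $k=1$, there is no $w$ and $g_w=g$.

\begin{theorem}\label{thm:main}
For every $M\ge1$ there is $\tau_*>0$ with the following property. Let $0<\tau_0<\tau_*$ and $x_0\in\R$, let $f$ be $M$-admissible, and let $g\in H^n$ satisfy
\begin{equation}\label{eq:g}
 \nrm{g'-f'}_{H^{n-1}}\le\tau_0^{2\gamma},\qquad \nrm{Sg}_2+\nrm{Sg}_{\calC^\theta}\le M .
\end{equation}
Put $\kappa_0=(Sg)(x_0)$. Then there is $w\in\R^{2k-2}$ with $|w|<\tau_0^\gamma$ such that the solution of \eqref{eq:main} with $u_0=Sg_w$ has a finite lifespan $T$, and the following hold.
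\begin{enumerate}
\item $|T-\tau_0|\lesssim\tau_0^{1+\gamma}$.
\item There is a characteristic $x_*(t)$ along which $u_x\le-\frac1{2(T-t)}$. As $t\to T$, the functions $x_*(t)$ and $u(t,x_*(t))$ have limits $x_+$ and $\kappa_+$, and
\[
 |\kappa_+-\kappa_0|\lesssim\tau_0^{b-1+\gamma},\qquad|x_+-x_0-T\kappa_0|\lesssim\tau_0^{b+\gamma}.
\]
\item For $0\le t<T$ and $\theta<\sigma\le1$,
\[
 \nrm{u(t)}_{\calC^\theta}\lesssim1,\qquad[u(t)]_\sigma\simeq(T-t)^{-b(\sigma-\theta)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:simple} from Theorem~\ref{thm:main}]
Cut off $-(1+y^{2k})^{-1}$ at large $|y|$, and add a nonnegative bump away from the origin to make the integral zero. The result is the derivative of some $f\in C_c^\infty$, which is $M$-admissible for large $M$. After increasing $M$ and fixing a small $\tau_0$, every $g$ with $\nrm{g-f}_{H^n}<\tau_0^{2\gamma}$ satisfies \eqref{eq:g}. The choice $g=f$ gives data in $C_c^\infty$.

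For $k=1$, the image of this ball under $S$ is the required open set. For $k\ge2$, write $H^n=Z\oplus\operatorname{span}\{\varphi_2,\dots,\varphi_{2k-1}\}$, where $Z=\{h:h''(0)=\dots=h^{(2k-1)}(0)=0\}$. As $g$ ranges over a neighborhood of $f$ in $Z$, the data $Sg_w$ form the required graph.
\end{proof}

The next lemma serves only to compare Theorem~\ref{thm:main} with \cite[Theorem 3.1]{OP}, where $T,x_0,x_+$ are called $\tau_+,\xi_0,\xi_+$. Define $\mathring U(y)$ by $y=-\mathring U-\mathring U^m/m$. Let $\chi(r,y)$ solve $\p_r\chi+(by+\mathring U)\p_y\chi=0$ with $\chi(0,\cdot)=\bar\chi$. The data in \cite{OP} are $Sg_w$, where
\begin{equation}\label{eq:OPdata}
 \begin{gathered}
 f=\chi(-\log\tau_0,\cdot)\,(\mathring U+\tau_0^{1-b}\kappa_0),\qquad g=f+W_0,\\
 W_0(0)=\dots=W_0^{(2k)}(0)=0,\qquad\nrm{SW_0}_2+\nrm{\p_x^nSW_0}_2<\epsilon_0 .
 \end{gathered}
\end{equation}
Note that $(Sg)(x_0)=\kappa_0$.

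\begin{lemma}\label{lem:OPdata}
Given $K>0$, there is $M$ such that the functions \eqref{eq:OPdata} satisfy the hypotheses of Theorem~\ref{thm:main} whenever $|\kappa_0|\le K$, $\epsilon_0\le1$ and $\tau_0$ is small in terms of $K$.
\end{lemma}

\begin{proof}
In this proof constants depend on $K$ instead of $M$. Take $x_0=0$ and let $q=S\mathring U$, so that $x=-\tau_0q-q^m/m$. Hence $[q]_\theta\lesssim1$ and $q'=-(\tau_0+q^{2k})^{-1}$. Since $(by+\mathring U)\mathring U'=(b-1)\mathring U$, the function $e^{-(b-1)r}\mathring U(y)$ solves the same transport equation as $\chi$. It follows that
\[
 Sf=(q+\kappa_0)\psi,\qquad\psi=\bar\chi(-q-q^m/m).
\]
The function $\psi$ is supported in the interval $\{|q|\le8\}$, of length $O(1)$. It equals $1$ where $|q|\le\frac12$, and each derivative of $q$ is $O(1)$ where $|q|\ge\frac12$. This gives the second bound in \eqref{eq:g}, and shows that $\psi$ and $\omega=(q+\kappa_0)\psi'$ are $O(1)$ in $H^n$. Now
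\[
 f'(y)=\psi(\tau_0^by)\mathring U'(y)+\tau_0\,\omega(\tau_0^by),\qquad W_0'(y)=\tau_0\,(SW_0)'(\tau_0^by).
\]
The function $\mathring U'=-(1+\mathring U^{2k})^{-1}$ and its derivatives are $O((1+|y|)^{-2k/m})$, hence square integrable. The two terms with the factor $\tau_0$ are $O(\tau_0^{1-b/2})$ in $H^{n-1}$, and $1-\frac b2>\mu>2\gamma$. So $\nrm{f'}_{H^{n-1}}\lesssim1$, and the first bound in \eqref{eq:g} holds.

Finally, where $|q|\le\frac12$ we have $1+f'=\mathring U^{2k}/(1+\mathring U^{2k})$. This function is comparable to $y^{2k}$ on bounded sets and tends to $1$ at infinity. Elsewhere $|y|\ge\frac12$ and $f'=O(\tau_0)$. This proves \eqref{eq:adm}.
\end{proof}

\subsection{Initial data in rescaled variables}

Fix $\tau_0,x_0,f,g$ as in Theorem~\ref{thm:main}. Our only small parameter is
\[
 \delta=\tau_0^{2\gamma},
\]
which we take as small as needed by decreasing $\tau_*$. Given $(\nu,w,y_0)\in\R\times\R^{2k-2}\times\R$ near $(1,0,0)$, let $u$ be the solution with data $Sg_w$, and define
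\begin{equation}\label{eq:rescale}
 T=\nu\tau_0,\qquad v(s,y)=T\tau_0^{-b}\,u\big(Ts,\ x_0+\tau_0^b(y+y_0)\big).
\end{equation}
Then
\[
 \p_sv+v\p_yv+\Lambda v=0,\qquad v(0,y)=v_0(y)=\nu g_w(y+y_0).
\]
The symbol of $\Lambda$ is $T\ell(\tau_0^{-b}\xi)$. Its real part is nonnegative, and since $\tau_0^\mu=\delta^2$,
\begin{equation}\label{eq:small}
 |T\ell(\tau_0^{-b}\xi)|\lesssim\delta^2(1+|\xi|^\alpha).
\end{equation}

It is convenient to use as coordinates on the parameter space
\[
 p=G(\nu,w,y_0)=\big(1+v_0'(0),\ v_0''(0),\ \dots,\ v_0^{(2k)}(0)\big)\in\R^{2k}.
\]
By \eqref{eq:jet}, \eqref{eq:g} and Sobolev embedding, $G$ is $O(1)$ in $C^2$ on a fixed neighborhood of $(1,0,0)$, and
\[
 G(1,0,0)=O(\delta),\qquad DG(1,0,0)=\operatorname{diag}\big(-1,1,\dots,1,f^{(m)}(0)\big)+O(\delta).
\]
The inverse function theorem therefore applies with uniform constants. It gives $(\nu,w,y_0)$ as a continuous function of $p$ in the closed ball $B=\{|p|\le\delta\}$, with
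\begin{equation}\label{eq:param}
 |\nu-1|+|w|+|y_0|\lesssim\delta .
\end{equation}
From now on $v$ is the solution associated with some $p\in B$. By \eqref{eq:jet}, \eqref{eq:g} and \eqref{eq:param},
\begin{equation}\label{eq:v0}
 \nrm{v_0'}_{H^{n-1}}\lesssim1,\qquad\nrm{v_0'-f'}_{C^{2k}}\lesssim\delta .
\end{equation}

\subsection{The bootstrap lemma and the shooting lemma}

For $0\le s<1$ we write
\[
 \tau=1-s,\qquad\rho=\tau^{\frac1{2k}},\qquad\lambda=\tau^b=\rho^m=\tau\rho .
\]
Let $X(s,a)$ be the flow of $v$, so that $\p_sX=v(s,X)$ and $X(0,a)=a$. Each $X(s,\cdot)$ is an increasing diffeomorphism of $\R$. Put
\[
 V=v(s,X),\qquad Y=X+\tau V,\qquad F=(\Lambda v)(s,X).
\]
Thus $Y$ is the position that a particle would reach at time $1$ if it kept its present velocity. We have
\begin{equation}\label{eq:newton}
 \p_sV=-F,\qquad\p_sY=-\tau F.
\end{equation}
These identities may be differentiated $m$ times in $a$, since $v$ and $\Lambda v$ are continuous in time with values in $H^{n-1}\subset C^m$. Define the labels of the core and the unstable coefficients by
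\[
 I_s=\{a:a^{2k}\le4M\tau\},\qquad\zeta_j(s)=\rho^{j-m}\p_a^jY(s,0)\quad(1\le j\le2k).
\]
Then $\zeta(0)=p$. For $0\le s_1<1$, we call $v$ \emph{trapped on $[0,s_1]$} if it exists on that interval and satisfies $|\zeta|\le\delta$ there. The bootstrap quantity is the continuous function
\[
 Q(s)=\tau^{2-\mu}\Big(\nrm{\Lambda v_y(s)}_\infty+\max_{1\le j\le m}\ \max_{a\in I_s}\ \rho^{j-m}|\p_a^jF(s,a)|\Big).
\]

\begin{lemma}[Bootstrap lemma]\label{lem:boot}
If $v$ is trapped on $[0,s_1]$, then the following hold on that interval, with constants independent of $s_1$, $p$ and $\delta$:
\begin{itemize}
\item[(a)] $Q\lesssim\delta^2$;
\item[(b)] $N_\lambda(v)\lesssim\tau^{-1}$;
\item[(c)] $v_y\ge-\frac1{4\tau}$ outside an interval of length $O(\lambda)$;
\item[(d)] $v_y(s,X(s,0))\le-\frac1{2\tau}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Shooting lemma]\label{lem:shoot}
For some $p\in B$, the solution $v$ is trapped on $[0,s_1]$ for every $s_1<1$.
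\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:boot} and~\ref{lem:shoot}]
Take $p$ from Lemma~\ref{lem:shoot}, and let $x_*$ be the characteristic of $u$ starting at $x_0+\tau_0^by_0$. Undoing \eqref{eq:rescale} in (b)--(d), we obtain for $0\le t<T$
\begin{gather}
 N_{(T-t)^b}(u)\lesssim\frac1{T-t},\qquad u_x(t,x_*(t))\le-\frac1{2(T-t)},\label{eq:u1}\\
 u_x\ge-\frac1{4(T-t)}\quad\text{outside an interval of length }O((T-t)^b).\label{eq:u2}
\end{gather}
So the lifespan is exactly $T$. Item 1 and the bound on $w$ follow from \eqref{eq:param}.

\smallskip\noindent\emph{Step 1: one characteristic.}
We have $\nrm{u_0}_2+\nrm{u_0}_{\calC^\theta}\lesssim1$ by \eqref{eq:g}. Lemma~\ref{lem:fourier} with $r=1$ and $r=2$ gives
\begin{equation}\label{eq:lip}
 \nrm{u_x}_\infty\lesssim(T-t)^{-1},\qquad\nrm{u_{xx}}_\infty\lesssim(T-t)^{-1-b}.
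\end{equation}
Since $b(1-\alpha)-1=b-2+\mu$ is negative, the same lemma with $r=\alpha$ gives
\[
 \nrm{Lu}_\infty\lesssim\nrm u_2+\int|\xi|^\alpha|\hat u|\ud\xi\lesssim(T-t)^{b-2+\mu}.
\]
Every characteristic satisfies $\dot x=u(t,x)$ and $\ddot x=-(Lu)(t,x)$. Hence
\begin{equation}\label{eq:drift}
 |\dot x(t)-\dot x(t')|\lesssim(T-t')^{b-1+\mu}\qquad(0\le t'\le t<T).
\end{equation}
Taking $t'=0$ shows that $\nrm{u(t)}_\infty\lesssim1$. The estimate also shows that $\dot x_*$ and $x_*$ converge as $t\to T$. Since $u_0(x_0)=\kappa_0$, \eqref{eq:lip} and \eqref{eq:param} give $|\dot x_*(0)-\kappa_0|\lesssim\delta\tau_0^{b-1}$. By \eqref{eq:drift}, the same bound holds for $|\dot x_*(t)-\kappa_0|$ at all times. Integrating it, and using $|x_*(0)-x_0|\lesssim\delta\tau_0^b$, we obtain item 2.

\smallskip\noindent\emph{Step 2: two characteristics.}
Fix $t<T$ and two characteristics $x_1<x_2$. Let $D=x_2-x_1$ and $h=D(t)$. The bound $[u(t)]_\theta\lesssim1$ amounts to $|\dot D(t)|\lesssim h^\theta$. If $h^{1-\theta}\le T-t$, this follows from \eqref{eq:lip}.

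Otherwise, let $t_h=\max\{0,T-h^{1-\theta}\}\le t$. Then $T-t_h\le h^{1-\theta}$, and so $(T-t_h)^{b-1}\le h^\theta$. By \eqref{eq:drift},
\begin{equation}\label{eq:D}
 \dot D(t)=\dot D(t_h)+O(h^\theta),\qquad h=D(t_h)+(t-t_h)\dot D(t_h)+O(h).
\end{equation}
It thus suffices to show that $|\dot D(t_h)|\lesssim h^\theta$.

Suppose that $t_h>0$, so that $T-t_h=h^{1-\theta}$ and $(T-t_h)^b=h$. Integrate $u_x(t_h,\cdot)$ from $x_1$ to $x_2$, using \eqref{eq:u2} off the exceptional interval and \eqref{eq:lip} on it. This gives
\[
 \dot D(t_h)\ge-\frac{D(t_h)/4+Ch}{T-t_h}.
\]
Then \eqref{eq:D} yields $\frac34D(t_h)\lesssim h$, and \eqref{eq:lip} yields $|\dot D(t_h)|\lesssim h/(T-t_h)=h^\theta$.

Suppose that $t_h=0$. Then $|\dot D(0)|\lesssim D(0)^\theta$, so \eqref{eq:D} gives $D(0)\lesssim h+h^{1-\theta}D(0)^\theta$. Hence $D(0)\lesssim h$ and $|\dot D(0)|\lesssim h^\theta$.

\smallskip\noindent\emph{Step 3: the rates.}
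We now know that, for $h>0$ and $\theta<\sigma\le1$,
\[
 |u(t,x+h)-u(t,x)|\lesssim\min\Big\{h^\theta,\frac h{T-t}\Big\}\le h^\sigma(T-t)^{-b(\sigma-\theta)}.
\]
For the lower bound, take $h=c(T-t)^b$ with a small constant $c>0$. Taylor's formula, \eqref{eq:u1} and \eqref{eq:lip} give $|u(t,x_*+h)-u(t,x_*)|\ge\frac h{4(T-t)}$. Dividing by $h^\sigma$ completes item 3.
\end{proof}

\section{Estimates on \texorpdfstring{$v$}{v}: proof of the bootstrap lemma}\label{sec:est}

At $s=0$ we have $F=\Lambda v_0$. Therefore $Q(0)\lesssim\delta^2$, by \eqref{eq:small}, \eqref{eq:v0} and Lemma~\ref{lem:fourier} with $\lambda=1$. We shall prove (a)--(d) on any interval $[0,s_2]\subset[0,s_1]$ on which
\begin{equation}\label{eq:B}
 Q\le\delta .
\end{equation}
For small $\delta$, (a) strictly improves \eqref{eq:B}. The lemma then follows by continuity.

\subsection{The flow in the core}

We compare $X$, $V$, $Y$ with their values $a+sf(a)$, $f(a)$, $a+f(a)$ for the Burgers equation with data $f$. Let $a\in I_s$ and $1\le j\le m$. The intervals $I_s$ shrink, so at time $s$ and at all earlier times \eqref{eq:B} gives
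\[
 |\p_a^jF|\le\delta\tau^{\mu-2}\rho^{m-j}=\delta\tau^{\mu-1}\rho^{1-j}.
\]
Here $\tau^{\mu-1}$ is integrable and $\rho^{1-j}$ is nondecreasing in time. Integrating \eqref{eq:newton} and using \eqref{eq:v0}, we find
\begin{equation}\label{eq:V}
 |\p_a^j(V-f)|\lesssim\delta\rho^{1-j},\qquad|\p_a^m(Y-a-f)|\lesssim\delta .
\end{equation}
By \eqref{eq:jet}, the derivative of $Y-a-f$ of order $i$ at $a=0$ is $\rho^{m-i}\zeta_i$ for $1\le i\le2k$. Since $|\zeta|\le\delta$ and $|a|\lesssim\rho$, Taylor's formula gives $|\p_a^j(Y-a-f)|\lesssim\delta\rho^{m-j}$. As $X=Y-\tau V$, it follows that
\begin{equation}\label{eq:X}
 |\p_a^j(X-a-sf)|\lesssim\delta\rho^{m-j}.
\end{equation}
By \eqref{eq:jet} again, the $j$-th derivative of $a+sf=(a+f)-\tau f$ is $O(|a|^{m-j}+\tau)=O(\rho^{m-j})$. Also $1+sf'\ge\tau=\rho^{m-1}$, because $f'\ge-1$. So on $I_s$,
\begin{equation}\label{eq:flow}
 |\p_a^jX|\lesssim\rho^{m-j},\qquad|\p_a^jV|\lesssim\rho^{1-j},\qquad X_a=(1+sf')(1+O(\delta))\ge\frac\tau2 .
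\end{equation}
Let $K_s=X(s,I_s)$ be the core. Since $v_y\circ X=V_a/X_a$ and $v_{yy}\circ X=(V_{aa}X_a-V_aX_{aa})/X_a^3$, we conclude that
\begin{equation}\label{eq:core}
 |K_s|\lesssim\lambda,\qquad|\p_y^jv|\lesssim\tau^{-1}\lambda^{1-j}\quad\text{on }K_s\quad(j=1,2).
\end{equation}

\subsection{Estimates on the slope}

Consider the normalized slope and its Burgers counterpart,
\[
 z=-\tau v_y(s,X)=-\frac{\tau V_a}{X_a},\qquad\bar z=-\frac{\tau f'}{1+sf'}=1-\frac{1+f'}{1+sf'} .
\]
We have $|\bar z|\le|f'|\lesssim1$, $\bar z\le1$ and $\bar z(s,0)=1$. By \eqref{eq:V} and \eqref{eq:flow}, $z=\bar z+O(\delta)$ on $I_s$. This proves (d). At $s=0$, the relation $z=\bar z+O(\delta)$ holds for all $a$, by \eqref{eq:v0}.

We claim that $\bar z\le\frac15$ when $a^{2k}\ge4M\tau$. Indeed, $\bar z>\frac15$ is equivalent to $1+f'<-4\tau f'$, that is, to $1+f'<\frac{4\tau}{1+4\tau}$. The right side is at most $\min\{4\tau,\frac45\}$, so \eqref{eq:adm} forces $a^{2k}<4M\tau$.

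Consequently $z<\frac14$ at the moment when a label leaves $I_s$, and also at $s=0$ for labels outside $I_0$. Differentiating the equation for $v$ gives
\[
 \tau\p_sz=z^2-z+\tau^2(\Lambda v_y)(s,X).
\]
At $z=\frac14$ the right side is at most $-\frac3{16}+\delta<0$, by \eqref{eq:B}. So $z$ stays below $\frac14$ from then on. We have shown that
\begin{equation}\label{eq:slope}
 -\tau v_y\le\tfrac14\quad\text{outside }K_s,\qquad-\tau v_y\le1+C\delta\quad\text{on }\R .
\end{equation}
Together with \eqref{eq:core}, this proves (c).

\subsection{Energy estimates}

Let $E_j=\tau^2\lambda^{2j-3}\nrm{\p_y^jv}_2^2$. Then $E_j(0)\lesssim1$ for $1\le j\le n$, and
\[
 \tau\dot E_j=-\big(2+b(2j-3)\big)E_j+\tau^3\lambda^{2j-3}\frac{\mathrm d}{\mathrm ds}\nrm{\p_y^jv}_2^2 .
\]
For $j=1,2$, apply \eqref{eq:en-low} to $v$. By \eqref{eq:core}, the integral over $K_s$ is $O(\tau^{-3}\lambda^{3-2j})$. On the complement we use \eqref{eq:slope}. The result is
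\[
 \tau\dot E_1\le-\big(2-b-\tfrac14\big)E_1+C,\qquad\tau\dot E_2\le-\big(2+b-\tfrac54\big)E_2+C .
\]
Both brackets are at least $\frac14$, so $E_1+E_2\lesssim1$.

For $j=n$, we use \eqref{eq:en-top} and the second bound in \eqref{eq:slope}. Since $2+b(2n-3)-(2n+1)=\frac3{2k}$, we obtain
\[
 \tau\dot E_n\le-\Big(\frac3{2k}-C\delta\Big)E_n+CE_2^{\frac{2-\vartheta}2}E_n^{\frac{1+\vartheta}2}.
\]
The powers of $\lambda$ in the last term match because $\frac12(2-\vartheta)+(n-\frac32)(1+\vartheta)=2n-3$. As $\vartheta<1$, the right side is negative once $E_n$ exceeds a constant. Hence $E_n\lesssim1$. This proves (b), since $\tau N_\lambda(v)=E_1^{1/2}+E_n^{1/2}$.

\subsection{Forcing term estimates}

Let $1\le i\le m$. We apply \eqref{eq:small}, (b), and Lemma~\ref{lem:fourier} with $r=i$ and $r=i+\alpha$. Since $1\le\lambda^{-\alpha}=\tau^{\mu-1}$, we get
\[
 \nrm{\p_y^i\Lambda v}_\infty\lesssim\delta^2\tau^{-1}\lambda^{1-i-\alpha}=\delta^2\tau^{\mu-2}\lambda^{1-i}.
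\]
The case $i=1$ bounds the first term of $Q$. For $1\le j\le m$, the chain rule expresses $\p_a^jF$ as a linear combination of the terms
\[
 (\p_y^i\Lambda v)(s,X)\,\p_a^{j_1}X\cdots\p_a^{j_i}X,\qquad j_1+\dots+j_i=j,\quad j_1,\dots,j_i\ge1 .
\]
On $I_s$, \eqref{eq:flow} bounds each of them by $C\delta^2\tau^{\mu-2}\lambda^{1-i}\rho^{mi-j}=C\delta^2\tau^{\mu-2}\rho^{m-j}$. This proves (a), and completes the proof of Lemma~\ref{lem:boot}.\qed

\section{The unstable coefficients: proof of the shooting lemma}\label{sec:shoot}

Suppose that $v$ is trapped on $[0,s]$. By \eqref{eq:newton} and Lemma~\ref{lem:boot}(a),
\[
 \tau\dot\zeta_j=\frac{m-j}{2k}\zeta_j-\tau^2\rho^{j-m}\p_a^jF(s,0)=\frac{m-j}{2k}\zeta_j+O(\delta^2)\qquad(1\le j\le2k).
\]
Therefore
\begin{equation}\label{eq:out}
 \tau\frac{\mathrm d}{\mathrm ds}|\zeta|^2\ge\frac{\delta^2}k-C\delta^3>0\qquad\text{if }|\zeta(s)|=\delta .
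\end{equation}

Assume that Lemma~\ref{lem:shoot} is false. Then for every $p\in B$ the exit time
\[
 s_p=\sup\{s_1:v\text{ is trapped on }[0,s_1]\}
\]
is less than $1$. By Lemma~\ref{lem:boot}(b) and the $L^2$ bound, $v$ is bounded in $H^n$ before $s_p$, so it exists beyond $s_p$. It is thus trapped on $[0,s_p]$, and $|\zeta(s_p)|=\delta$. By \eqref{eq:out},
\begin{equation}\label{eq:exit}
 |\zeta(s)|<\delta\quad\text{for }0\le s<s_p,\qquad|\zeta(s)|>\delta\quad\text{for $s$ slightly larger than }s_p .
\end{equation}

By the local theory and \eqref{eq:rescale}, the set of $(s,p)\in[0,1)\times B$ for which $v$ exists on $[0,s]$ is relatively open. On this set, $v$ and its first $m$ derivatives in $y$ depend continuously on $(s,y,p)$. Hence $\zeta$ depends continuously on $(s,p)$. For small $\eta>0$, the strict inequalities \eqref{eq:exit} on the (possibly empty) compact interval $[0,s_p-\eta]$ and at the time $s_p+\eta$ therefore persist for $p'$ near $p$. This gives $|s_{p'}-s_p|\le\eta$, so $s_p$ is continuous in $p$.

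It follows that $p\mapsto\zeta(s_p)$ is a continuous map from $B$ to $\p B$. For $p\in\p B$, \eqref{eq:out} gives $s_p=0$, so that $\zeta(s_p)=p$. We have obtained a retraction of a closed ball onto its boundary, which contradicts Brouwer's theorem. This proves Lemma~\ref{lem:shoot}.\qed

\end{document}
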